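\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,booktabs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

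\title[Mathieu moonshine and self-dual vertex operator superalgebras]{A Multiple of Mathieu Moonshine Comes from a Self-Dual Vertex Operator Superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a self-dual vertex operator superalgebra with an action of $M_{24}$ whose twisted elliptic genera are $m$ times those of Mathieu moonshine, for all $26$ conjugacy classes. The integer $m$ does not depend on the class, and it has no prime factors other than $2$ and $3$. The proof rests on a general fact: up to such a factor, every integral Jacobi form of weight $0$ is the supercharacter of a single unimodular lattice.
\end{abstract}

\maketitle

\section{Introduction}

The modular functions that Conway and Norton~\cite{CN79} attached to the Monster are traces on a self-dual vertex operator algebra~\cite{FLM88,Bo92}. Mathieu moonshine, which began with an observation of Eguchi, Ooguri, and Tachikawa~\cite{EOT11}, attaches to each $g\in M_{24}$ a weak Jacobi form $\cZ_g$ of weight $0$ and index $1$~\cite{Che10,GHV10,EH11}. For $g=1$ it is the elliptic genus of $K3$ surfaces. Gannon~\cite{Ga16} proved that the Fourier coefficients of these forms are virtual characters of $M_{24}$.

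One expects that the $\cZ_g$, too, are traces on a vertex algebra, and several consequences of this have been tested. One of them is the Siegel modularity of Cheng's product expansions $\Phi_g$. Raum~\cite{Ra13} proved it for prime power levels and Persson and Volpato~\cite{PV14} in general; see also~\cite{WW22}. Gaberdiel, Persson, Ronellenfitsch, and Volpato~\cite{GPRV13} found that the multipliers of the $\cZ_g$ behave like those of a self-dual (that is, holomorphic) theory. In~\cite{GPV13}, understanding the underlying algebra is called the central open problem of the subject.

The obvious candidates fail. No $K3$ sigma model has $M_{24}$ symmetry~\cite{GHV12}. The closest earlier result is due to Duncan and Mack-Crane~\cite{DM16}, who obtained most of the $\cZ_g$ from the self-dual Conway moonshine module. Their construction applies to groups that fix a four-dimensional subspace of the $24$-dimensional representation, which $M_{24}$ does not, and it misses the classes 3B, 4C, 6B, 12B, 21AB, and 23AB.

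We say that a vertex operator superalgebra $V$ is \emph{self-dual} if it is rational, $C_2$-cofinite, and of CFT type, and if $V$ is its only irreducible module. We write $c_V$ for its central charge and $V_\tw$ for its canonically twisted module. Put $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$.

\begin{theorem}\label{maintheorem}
There are a unitary, self-dual vertex operator superalgebra $V$, compatible faithful actions of $M_{24}$ on $V$ and $V_\tw$, and an integer $m=2^a3^b$ with the following properties.
\begin{enumerate}[(i)]
\item $M_{24}$ fixes pointwise a subalgebra of $V$ that is a small $N=4$ superconformal algebra of central charge $6$.
\item If $J=2J^3$ is the $\mathrm{U}(1)$ current of this subalgebra, then for all $g\in M_{24}$ we have
\[
\mathrm{str}_{V_\tw}\big(g\,\zeta^{J(0)}q^{L(0)-c_V/24}\big)=m\,\cZ_g(\tau,z).
\]
\end{enumerate}
\end{theorem}

Let $V_\tw(n,r)$ be the subspace on which $L(0)-c_V/24=n$ and $J(0)=r$. Inserting (ii) into the definition of $\Phi_g$ in~\cite[Section~4]{Ra13}, we obtain all of Cheng's products from one algebra:
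\[
\Phi_g^m=(q_1\zeta q_2)^m\prod_{(n,r,l)>0}\mathrm{sdet}\big(1-q_1^n\zeta^rq_2^l\,g\ \big|\ V_\tw(nl,r)\big).
\]

Theorem~\ref{maintheorem} settles the existence problem after inverting $6$. We do not obtain $m=1$, and both $m$ and $c_V$ are very large. The modularity of the $\cZ_g$ and Gannon's theorem are inputs to our proof.

Our algebra is attached to an odd unimodular lattice $L$. The supercharacter $Z_L$ of its twisted module is a signed theta series divided by a power of $\eta$. The main difficulty is that a direct sum of self-dual algebras is not self-dual, so there is no evident way to add or subtract supercharacters. We overcome it by proving the following result.

\begin{theorem}\label{thm:lattice-intro}
Let $S$ be a positive definite integral lattice, and let $F$ be a weakly holomorphic Jacobi form of weight $0$ and index $S$ for $\SL(\ZZ)$ with integral Fourier coefficients. Then there are a positive definite odd unimodular lattice $L\supset S$ and an integer $m=2^a3^b$ such that $Z_L$ restricts to $mF$.
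\end{theorem}

This leads to a converse to the modular invariance of trace functions, Theorem~\ref{thm:general}. It applies to every finite group and to all multipliers that come from spin representations, but it gives no control over $m$.

The lattice $L$ is a neighbor in the sense of Kneser~\cite{Kn57}. In physical terms, $V$ is an abelian orbifold. Its supercharacter is a sum over sectors, and a sector vanishes if it contains a fermionic zero mode. We arrange that the surviving sectors form a prescribed list. A similar vanishing underlies the work of Gaiotto and Johnson-Freyd~\cite{GJ22} on constant supercharacters; see also~\cite{Pe26}. The group acts through eleven copies of $\mathrm{Spin}(24)$ and many copies of $\mathrm{SU}(24)$. The number eleven reflects a theorem of Johnson-Freyd and Treumann~\cite{JT20}: the anomaly of Mathieu moonshine, which has order $12$, is the negative of that of $24$ real fermions.

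Section~\ref{sec:prelim} collects facts on Jacobi forms and modular curves. In Section~\ref{sec:neighbors}, we prove Theorem~\ref{thm:lattice-intro}. Section~\ref{sec:interpolation} treats arbitrary finite groups. The properties of the $\cZ_g$ that we need are given in Section~\ref{sec:mathieu}, and Theorem~\ref{maintheorem} is proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Put $e(x)=\exp(2\pi ix)$, and let $\HS$ be the upper half plane. The lower row of $\gamma\in\SL(\ZZ)$ is denoted by $(c,d)$. Let $\Lambda\subset\CC$ be the ring generated by $1/6$ and all roots of unity. Throughout, $R$ is $\Lambda$ or $\CC$, and $R_0$ is $\ZZ[1/6]$ or $\QQ$, respectively. The $R_0$-module $R$ has a basis containing $1$, so we can fix an $R_0$-linear map $\pr:R\to R_0$ with $\pr(1)=1$. We apply it to Fourier series coefficientwise.

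\subsection{Jacobi forms of lattice index}
Lattices are positive definite and integral, and we write $\lambda^2=\la\lambda,\lambda\ra$. A reference for this subsection is~\cite{BS23}. For a lattice $S$ and $\tau\in\HS$, let $\Th_S(\tau)$ be the space of holomorphic functions on $S\otimes\CC$ that satisfy
\begin{equation}\label{eq:elliptic}
f(\fz+\lambda\tau+\mu)=(-1)^{\lambda^2+\mu^2}e\big(-\tfrac12\lambda^2\tau-\la\lambda,\fz\ra\big)f(\fz)\qquad(\lambda,\mu\in S).
\end{equation}
The shadow $S^\bullet$ consists of all $v\in S\otimes\QQ$ with $\la v,\lambda\ra\equiv\lambda^2/2\bmod\ZZ$ for all $\lambda\in S$. As $v$ runs through representatives of $S^\bullet/S$, the functions
\[
\Theta_{S,v}(\tau,\fz)=\eta(\tau)^{-\mathrm{rk}\,S}\sum_{\lambda\in S}(-1)^{\lambda^2}q^{(v+\lambda)^2/2}e(\la v+\lambda,\fz\ra)
\]
form a basis of $\Th_S(\tau)$. Their span is stable under the slash action
\[
(F|\gamma)(\tau,\fz)=e\Big(\frac{-c\,\fz^2}{2(c\tau+d)}\Big)F\Big(\gamma\tau,\frac{\fz}{c\tau+d}\Big).
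\]
In this basis the action is given by unitary matrices over $\Lambda[1/\det S]$. It is trivial on $\Gamma(M)$ for some $M$ whose prime factors divide $6\det S$. For a unimodular lattice $L$ we put $Z_L=\Theta_{L,v}$, which is defined up to sign. It is invariant under $\SL(\ZZ)$ if $12\mid\mathrm{rk}\,L$.

Let $J_S(M)$ be the set of holomorphic, $\Gamma(M)$-invariant functions $F$ that satisfy~\eqref{eq:elliptic} and have the following property: for all $\gamma\in\SL(\ZZ)$, the Fourier expansion of $F|\gamma$ has coefficients in $R$ and exponents of $q$ that are bounded below. For $S=0$ we write $\cO(M)$. Restriction from a larger lattice to $S\otimes\CC$ is denoted by $F|_S$.

For $\alpha,\beta\in S\otimes\QQ$ put
\[
F[\alpha,\beta](\tau,\fz)=e\big(\tfrac12\alpha^2\tau+\la\alpha,\fz+\beta\ra\big)F(\tau,\fz+\alpha\tau+\beta).
\]
If $F$ satisfies~\eqref{eq:elliptic}, then for $(\alpha',\beta')=(\alpha,\beta)\gamma$ and $\lambda,\mu\in S$ we have
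\begin{align}
F[\alpha,\beta]\,|\,\gamma&=e\big(\tfrac12\la\alpha,\beta\ra-\tfrac12\la\alpha',\beta'\ra\big)\,(F|\gamma)[\alpha',\beta'],\label{eq:slash}\\
F[\alpha+\lambda,\beta+\mu]&=(-1)^{\lambda^2+\mu^2}e(\la\alpha,\mu\ra)\,F[\alpha,\beta].\label{eq:period}
\end{align}

\subsection{Elliptic modular functions}\label{ssec:modular}
Let
\[
\vartheta=\Theta_{\ZZ,1/2}=q^{1/12}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n\zeta)(1-q^n\zeta^{-1}).
\]
For $u\in\QQ^2$, the function $\vartheta[u](\tau,0)$ is a Siegel function up to a root of unity~\cite{KL81}. It is odd in $u$, and it vanishes identically if $u\in\ZZ^2$. Otherwise it has no zeros, and its expansions at all cusps are invertible over $\Lambda$ unless the order of $u$ modulo $\ZZ^2$ is a power of a prime $p\ge5$. If the Weierstrass function $\wp$ is divided by $(2\pi i)^2$, as we shall assume, then
\begin{equation}\label{eq:wp}
\wp(y)-\wp(y')=-\eta^4\,\frac{\vartheta(y+y')\,\vartheta(y-y')}{\vartheta(y)^2\,\vartheta(y')^2}.
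\end{equation}

Suppose that $M\ge3$ has no prime factors other than $2$ and $3$. By the $q$-expansion principle, $\cO(M)$ is the coordinate ring of the modular curve $Y(M)$ over $R$. The next lemma is in the spirit of Kubert and Lang~\cite{KL81}.

\begin{lemma}\label{la:units}
Let $\ell>1$ be a power of $3$, and put $x_\nu=\wp((\nu_1\tau+\nu_2)/\ell)$ for $0\ne\nu\in(\ZZ/\ell)^2$. The $R$-algebra $\cO(\ell)$ is generated by the Weierstrass units $(x_\mu-x_\nu)/(x_{\mu'}-x_{\nu'})$, where $\mu\ne\pm\nu$ and $\mu'\ne\pm\nu'$.
\end{lemma}
\begin{proof}
An elliptic curve with a differential and a level structure amounts to an equation $y^2=x^3+a_4x+a_6$ together with points $(x_\nu,y_\nu)$. Thus the scheme that classifies these data is closed in $\mathrm{Spec}\,R[a_4,a_6,\Delta^{-1},x_\nu,y_\nu]$. Let $w$ be one of the units $x_\mu-x_\nu$. Then $\cO(\ell)$ is generated by
\[
x_\nu/w,\quad a_4/w^2,\quad a_6/w^3,\quad y_\mu y_\nu/w^3,\quad w^6/\Delta.
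\]
We show that these lie in the algebra $\mathcal W$ generated by the Weierstrass units. The $x$-coordinates of the eight points of order $3$ add up to zero, so $x_\nu/w\in\mathcal W$. For $\mu\ne\pm\nu$ the addition law gives
\begin{align*}
(x_{\mu+\nu}+x_{\mu-\nu})(x_\mu-x_\nu)^2&=2(x_\mu+x_\nu)(x_\mu x_\nu+a_4)+4a_6,\\
(x_{\mu+\nu}-x_{\mu-\nu})(x_\mu-x_\nu)^2&=-4y_\mu y_\nu.
\end{align*}
Comparing the first identity for two values of $x_\nu$, we get $a_4/w^2\in\mathcal W$, and then $a_6/w^3\in\mathcal W$. The second identity and the equation of the curve give $y_\mu y_\nu/w^3\in\mathcal W$. Finally, the discriminant of the third division polynomial is $\Delta^2$ up to a unit of $\ZZ[1/6]$. Hence $(\Delta/w^6)^2$, and with it $\Delta/w^6$, is a unit of $\mathcal W$.
\end{proof}

Now let $R=\Lambda$, and let $n$ divide $Mp$ for a prime $p\ge5$. Cyclic subgroups $C$ of order $n$ are classified by a finite flat scheme over $Y(M)$, whose coordinate ring we call $\cO(M;n)$. We write its elements as families $(f_\gamma)$ indexed by $\gamma\in\Gamma_0(n)\backslash\SL(\ZZ)$. Here $f_\gamma(\tau)$ is the value at the subgroup of $E_\tau=\CC/(\ZZ\tau+\ZZ)$ generated by $(c\tau+d)/n$. In characteristic $p$, a modular curve of level prime to $p$ is smooth. After adding a subgroup of order $p$, it has two reduced components, and on one of them the subgroup is the kernel of Frobenius. This yields the following forms of the $q$-expansion principle; see~\cite[VI.6, VII.3]{DR73}.
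\begin{enumerate}[(Q1)]
\item A family of weakly holomorphic functions with $f_\gamma|\gamma'=f_{\gamma\gamma'}$ for $\gamma'\in\Gamma(M)$ lies in $\cO(M;n)$ if its expansions at all cusps have coefficients in $\Lambda$.
\item Let $f$ be a weakly holomorphic modular form for $\Gamma(M')\cap\Gamma_0(p)$, where $p\nmid M'$, with algebraic coefficients. At a prime above $p$, the least valuation of a coefficient of $f|\gamma$ depends only on whether $\gamma\in\Gamma_0(p)$. If $f$ is modular for $\Gamma(M')$, it does not depend on $\gamma$.
\item Let $p\mid n$. If $f\in\cO(M;n)$ satisfies $f_\gamma\equiv0\bmod p$ for all $\gamma\in\Gamma_0(p)$, then it vanishes on the closed subscheme where $p=0$ and $C[p]$ is the kernel of Frobenius.
\end{enumerate}

\subsection{Lattice vertex operator superalgebras}\label{ssec:vosa}
An odd unimodular lattice $L$ gives a unitary, self-dual vertex operator superalgebra $V_L$ of central charge $\mathrm{rk}\,L$; see~\cite{DL93} for the construction. Its canonically twisted module $V_{L,\tw}$ is the sum of the Fock spaces with momenta in $L^\bullet$. The even and odd parts correspond to the two cosets of the even sublattice of $L$, and labeling them fixes the sign of $Z_L$. The supertrace of $e(\fz(0))\,q^{L(0)-c_V/24}$ on $V_{L,\tw}$ is $Z_L(\tau,\fz)$.

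By a root lattice $P$ we mean an orthogonal sum of lattices of types $A$ and $D$. Let $\cG_P$ be the corresponding product of special unitary and spin groups, with maximal torus $(P\otimes\mathbb{R})/P$. If $S\oplus P\subset L$, then $V_L$ and $V_{L,\tw}$ are integrable modules for the affine algebra of $P$. So $\cG_P$ acts on both, and it fixes $V_S$ pointwise. If $g\in\cG_P$ is conjugate to the torus element $x$, then
\begin{equation}\label{eq:trace}
\mathrm{str}_{V_{L,\tw}}\big(g\,e(\fz(0))\,q^{L(0)-c_V/24}\big)=Z_L(\tau,\fz+x)\qquad(\fz\in S\otimes\CC).
\end{equation}

\section{Neighbors of unimodular lattices}\label{sec:neighbors}

We prove the following version of Theorem~\ref{thm:lattice-intro}.

\begin{theorem}\label{thm:lattice}
For every $F\in J_S(1)$ there are an odd unimodular lattice $L\supset S$ and a positive integer $m\in R_0^\times$ such that $Z_L|_S=m\,\pr(F)$.
\end{theorem}

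\subsection{Isotropic pairs}
We first make some choices. Write $-1$ as a sum of four squares modulo $\det S$. The associated quaternion matrix reverses the sign of the discriminant bilinear form of $S^4$, and we can glue two copies of $S^4$ along it. After adding copies of $\ZZ$, we obtain a unimodular lattice $L_0$ of rank divisible by $12$ in which $S$ is primitive. Let $S'$ be the orthogonal complement of $S$ in $L_0$.

For odd $p$, the lattice $S'\otimes\ZZ_{(p)}$ has an orthogonal basis. So we can fix finitely many finite index sublattices $Q\subset S'$ with orthogonal bases, such that the indices $[S':Q]$ have no common odd prime factor. Fix a power $\ell$ of $3$ that exceeds $k(k+1)$ whenever $k$ is the norm of one of these basis vectors.

Call a set of vectors in a lattice $L$ \emph{isotropic} if it lies in $2L$ and all its inner products are divisible by $\ell^2$. If it generates $K$ and $\alpha,\beta\in\ell^{-1}K$, then the phase in~\eqref{eq:slash} is trivial. By~\eqref{eq:period}, $F[\alpha,\beta]$ then depends only on $\alpha$ and $\beta$ modulo $K$. The next lemma is the usual formula for an abelian orbifold.

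\begin{lemma}\label{la:neighbor}
Let $L$ be odd and unimodular, and let $K$ be generated by an isotropic set $u_1,\dots,u_k$. Put $L_K=\{\lambda\in L:\la\lambda,K\ra\subset\ell\ZZ\}$. Then $L'=L_K+\ell^{-1}K$ is odd and unimodular, and
\[
\sum_{a,b\in(\ZZ/\ell)^k}Z_L\Big[\frac1\ell\sum a_iu_i,\ \frac1\ell\sum b_iu_i\Big]=\pm\frac{\ell^{2k}}{[L:L_K]}\,Z_{L'}.
\]
\end{lemma}
\begin{proof}
The lattice $L'$ is integral, and it is odd since it contains $\ell L$. The dual of $L_K$ is $L+\ell^{-1}K$, and $\ell^{-1}K\cap L\subset L_K$. Hence $[L':L_K]=[L:L_K]$, and $L'$ is unimodular.

Define $Z_L$ by means of a vector $v\in\ell L^\bullet\subset L^\bullet$. For $\alpha,\beta\in\ell^{-1}K$ we have $\la v+\alpha,\beta\ra\in\ZZ$, so
\[
Z_L[\alpha,\beta]=\eta^{-\mathrm{rk}\,L}\sum_{\lambda\in L}(-1)^{\lambda^2}e(\la\lambda,\beta\ra)\,q^{(v+\lambda+\alpha)^2/2}e(\la v+\lambda+\alpha,\fz\ra).
\]
Summing over $b$ restricts $\lambda$ to $L_K$ and gives a factor $\ell^k$. For such $\lambda$ we have $(\lambda+\alpha)^2\equiv\lambda^2\bmod2$, and in particular $v\in L'^\bullet$. The sum over $a$ covers each coset of $L_K$ in $L'$ exactly $\ell^k/[L':L_K]$ times.
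\end{proof}

For a row vector $\nu\in(2\ZZ)^2$ put $s(\nu)=\vartheta[\nu/\ell](\tau,0)$. By the distribution relation for Siegel functions, the product of the $s(\nu)$ over representatives of the nonzero classes modulo $\ell$ is $\ell$ times a root of unity. This root of unity lies in $\QQ(e(1/\ell^2))$. A \emph{block} is a list $\cB$ that consists of $12\ell^2$ copies of such a system of representatives. Its length is $\ell_0=12\ell^2(\ell^2-1)$. For every integral matrix $Y$ that is invertible modulo $\ell$, we have
\begin{equation}\label{eq:block}
\sum_{\nu\in\cB}\nu^\T\nu\equiv0\bmod\ell^2,\qquad\prod_{\nu\in\cB}s(\nu Y)=\kappa:=\ell^{12\ell^2}.
\end{equation}

A \emph{datum} is an isotropic pair $U=(u_1,u_2)$ in $S'\oplus\ZZ^k$, where $k$ is a positive multiple of $\ell_0$. We regard its $\ZZ^k$-part as a list of $k$ row vectors $\nu\in(2\ZZ)^2$. Put
\[
Z(U)=Z_{L_0\oplus\ZZ^k}[U/\ell]\,\big|_S,\qquad T(U)=\sum_{Y\in\mathrm{GL}_2(\ZZ/\ell)}Z(UY).
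\]
Then $Z(U)|\gamma=Z(U\gamma)$. Appending a block to the list multiplies $Z(U)$ and $T(U)$ by $\kappa$. Replacing one entry $\nu$ by $-\nu$ changes their signs.

\subsection{Adding supercharacters}
\begin{proposition}\label{prop:addition}
Let $U_1,\dots,U_r$ be data whose lists have the same length $k$. Then there are an odd unimodular lattice $L\supset S$ and an integer $b\ge0$ with $Z_L|_S=3^b\sum_jT(U_j)$.
\end{proposition}
\begin{proof}
Fix a block $\cB$. We add one coordinate to $L_0\oplus\ZZ^k$ for each tuple $(\nu_1,\dots,\nu_r)\in\cB^r$, and we let $U_j$ have the entry $\nu_j$ there. Every tuple occurs a multiple of $\ell^2$ times, so no inner product changes modulo $\ell^2$.

Next we make the union of the $U_j$ isotropic. For $i<j$, choose two tuples in $\cB^r$ that agree outside positions $i$ and $j$, and exchange their $j$th entries. Suppose that their entries in these positions were $(\mu,\nu)$ and $(\mu',\nu')$. Adding coordinates for this modified copy of $\cB^r$ changes the matrix of inner products between $U_i$ and $U_j$ by $-(\mu-\mu')^\T(\nu-\nu')$ modulo $\ell^2$, and it changes no other inner product modulo $\ell^2$. These matrices generate the finite group $\mathrm{Mat}_2(\ZZ/\ell^2)$. After finitely many such steps, we therefore obtain pairs $U_1',\dots,U_r'$ whose union is isotropic. Each $U_j'$ arises from $U_j$ by appending the same number $N\ge r$ of blocks.

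Apply Lemma~\ref{la:neighbor} to these $2r$ vectors. They are orthogonal to $S$, so the resulting lattice $L$ contains $S$. On $S\otimes\CC$, the sum in that lemma is
\[
\sum_{Y_1,\dots,Y_r\in\mathrm{Mat}_2(\ZZ/\ell)}Z(U_1'Y_1+\dots+U_r'Y_r).
\]
The unmodified copy of $\cB^r$ contributes the factor $\prod s(\nu_1Y_1+\dots+\nu_rY_r)$ to each term. So the term vanishes if there are nonzero $\nu_1,\dots,\nu_r\in(\ZZ/\ell)^2$ with $\sum\nu_jY_j=0$.

If no $Y_j$ is invertible, we can take each $\nu_j$ in the kernel of $Y_j$. Suppose that $Y_j$ is invertible and that $Y_i\ne0$ for some $i\ne j$. As $\ell$ is odd, $\nu_iY_i$ takes at least two values. So we can choose the vectors other than $\nu_j$ such that their contribution to the sum is nonzero, and then solve for $\nu_j\ne0$.

In the remaining terms, one $Y_j$ is invertible and all the others vanish. By~\eqref{eq:block}, such a term equals $\kappa^NZ(U_jY_j)$. For the right choice of sign, we conclude that
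\[
Z_L|_S=\iota\,\kappa^N\ell^{-4r}\sum_jT(U_j),
\]
where $\iota$ is the index in Lemma~\ref{la:neighbor}. The factor is a power of $3$ with nonnegative exponent.
\end{proof}

\subsection{Spanning the Jacobi forms}
\begin{proposition}\label{prop:span}
Every $F\in J_S(1)$ is an $R$-linear combination of forms $T(U)$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the $R$-span of all $Z(U)$. We proceed in three steps.

\emph{Step 1: $\mathcal M$ is an $\cO(\ell)$-module.} By~\eqref{eq:wp} and the parallelogram law, a Weierstrass unit has the form $\prod s(\nu)^{e_\nu}$ with $\sum e_\nu=0$ and $\sum e_\nu\nu^\T\nu=0$. We cancel the negative exponents by adding blocks that contain the relevant $\nu$. This gives a list whose length is divisible by $\ell_0$ and which satisfies the congruence in~\eqref{eq:block}. Appending it to $U$ multiplies $Z(U)$ by the given unit and a power of $\kappa$. Now use Lemma~\ref{la:units}.

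\emph{Step 2: $F\in\mathcal M$.} Consider one of the lattices $Q$. For a basis vector of norm $k$, with coordinate $z$, put $t_i=2i/\ell$ for $1\le i\le k$. Then $\Sigma=\sum t_i\notin\ZZ$. The functions
\[
\frac{\vartheta(z-t_i+\Sigma)}{\vartheta(\Sigma)}\prod_{j\ne i}\frac{\vartheta(z-t_j)}{\vartheta(t_i-t_j)}
\]
satisfy~\eqref{eq:elliptic} for the lattice spanned by that vector. Their products form a basis $(E_t)$ of $\Th_Q(\tau)$ that is dual to evaluation at certain points $t\in\frac2\ell Q$.

The pairs $(\nu^\T\nu,1)$ with $\nu=(2,0),(0,2),(2,\pm2)$ generate $\mathrm{Sym}_2(\ZZ/\ell^2)\times\ZZ/\ell_0$. Hence a list of these vectors completes $(0,\ell t)$ to a datum $U_t$. Let $\sigma_t$ be the product of the $s(\nu)$ over this list. Since $U_t$ is isotropic in $Q\oplus\ZZ^k$, the functional $f\mapsto\sigma_tf(t)$ commutes with the action of $\Gamma(\ell)$. So the dual basis $(E_t/\sigma_t)$ is $\Gamma(\ell)$-invariant. By its explicit form, it lies in $J_Q(\ell)$.

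Let $\{\cdot,\cdot\}$ be the scalar product for which the $\Theta_{S\oplus Q,w}$ are orthonormal. Then
\[
c_t=\{F\otimes E_t/\sigma_t,\ Z_{L_0}\}
\]
lies in $\cO(\ell)$, because $Z_{L_0}$ is an invariant vector of a unitary representation and its coordinates are $0$ and $\pm1$. As $S$ and $S'$ are primitive, we have $Z_{L_0}=\sum_v\Theta_{S,v}\otimes\Psi_v$, where the $\Psi_v$ are, up to sign, the distinct basis vectors $\Theta_{S',v'}$. We have $Z(U_t)=\sigma_t\sum_v\Psi_v(t)\,\Theta_{S,v}$ and $\sum_t\Psi_v(t)E_t=\Psi_v$. It follows that
\[
\sum_tc_t\,Z(U_t)=\sum_v\{F\otimes\Psi_v,\ Z_{L_0}\}\,\Theta_{S,v}=[S':Q]\,F.
\]
By Step~1 the left hand side lies in $\mathcal M$. The indices $[S':Q]$ generate the unit ideal of $R$, so $F\in\mathcal M$.

\emph{Step 3: averaging.} The order of $\SL(\ZZ/\ell)$ is invertible in $R$. Hence $F$ is a combination of the sums $\sum_{\det Y=1}Z(UY)$. To separate determinants we use discrete torsion~\cite{Va86}. Take a block that contains $(2,0)$ and $(0,2)$, and replace one copy of each by $(2,2\ell j)$ and $(-2\ell j,2)$, respectively. Appending the result to $U$ gives a datum $U^{(j)}$. By~\eqref{eq:period},
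\[
T(U^{(j)})=\kappa\sum_{Y\in\mathrm{GL}_2(\ZZ/\ell)}e(4j\det Y/\ell)\,Z(UY).
\]
Fourier inversion in $j\bmod\ell$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Write $F=\sum c_jT(U_j)$. By appending blocks, we can assume that all lists have the same length. By Proposition~\ref{prop:addition} for $r=1$, each $T(U_j)$ has coefficients in $\ZZ[1/3]$. So $\pr(F)=\sum\pr(c_j)T(U_j)$. We clear denominators, absorb signs into the data, and repeat data as often as needed. Then Proposition~\ref{prop:addition} applies.
\end{proof}

\section{Interpolation of twisted genera}\label{sec:interpolation}

Let $G$ be a finite group with ring of virtual characters $\mathrm{Rep}(G)$, and let $G\to\cG_P$ be a homomorphism. Write $n_g$ for the order of $g$. Choose $x_g\in n_g^{-1}P$ that represents a torus element conjugate to the image of $g$. Consider a family $(\phi_g)_{g\in G}$ of weakly holomorphic Jacobi forms of index $S$ such that
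\begin{equation}\label{eq:moonshine}
\phi_g|\gamma=e\big(-\tfrac12cd\,x_g^2\big)\,\phi_{g^d}\qquad(\gamma\in\Gamma_0(n_g)).
\end{equation}
We call it a \emph{moonshine over $R_0$} if each Fourier coefficient, as a function of $g$, lies in $\mathrm{Rep}(G)\otimes R_0$.

Let $F\in J_{S\oplus P}(M)$. The Weyl group acts trivially on the discriminant group of $P$, so $F$ is Weyl invariant. Thus $F_g(\tau,\fz)=F(\tau,\fz+x_g)$ does not depend on the choice of $x_g$, and its coefficients are $R$-linear combinations of characters of $\cG_P$ evaluated at $g$. For $\gamma\in\SL(\ZZ)$ we put
\begin{equation}\label{eq:ev}
\ev_{g,\gamma}(F)=(F|\gamma^{-1})_g\,|\,\gamma=e\big(-\tfrac12cd\,x_g^2\big)\,F[cx_g,dx_g]\,\big|_S.
\end{equation}
The second equality is~\eqref{eq:slash}. It shows that $\ev_{g,\gamma}$ is $\cO(M)$-linear, and that it is a nonzero multiple of evaluation at $(c\tau+d)x_g$. If $\delta\in\Gamma_0(n_g)$ has lower row $(c',d')$, then~\eqref{eq:period} gives
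\begin{equation}\label{eq:ev-relation}
\ev_{g,\delta\gamma}=e\big(-\tfrac12c'd'x_g^2\big)\,\ev_{g^{d'},\gamma}.
\end{equation}
By~\eqref{eq:moonshine}, the functions $\phi_g|\gamma$ satisfy the same relation.

\begin{proposition}\label{prop:criterion}
Let $(\phi_g)$ be a moonshine over $R_0$, and let $\widetilde S\supseteq S$ be a lattice. Suppose that the order of $\SL(\ZZ/M)$ is invertible in $R$, and that some $F\in J_{\widetilde S\oplus P}(M)$ satisfies
\begin{equation}\label{eq:interpolate}
\ev_{g,\gamma}(F)\,|_S=\phi_g|\gamma\qquad\text{for all $g\in G$ and $\gamma\in\SL(\ZZ)$}.
\end{equation}
Then there are an odd unimodular lattice $L\supset\widetilde S\oplus P$ and a positive integer $m\in R_0^\times$ such that the supertrace~\eqref{eq:trace} equals $m\phi_g$ for all $g$.
\end{proposition}
\begin{proof}
The assumption says that $(F|\gamma)_g|_S=\phi_g$ for all $\gamma$. After averaging, we can therefore assume that $F$ has level $1$. Restriction of characters from $\cG_P$ to $G$ is defined over $\ZZ$, so it commutes with $\pr$. Since $\pr$ fixes $\mathrm{Rep}(G)\otimes R_0$, we get $\pr(F)_g|_S=\phi_g$. Now apply Theorem~\ref{thm:lattice}.
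\end{proof}

\begin{theorem}\label{thm:general}
Let $(\phi_g)$ be a moonshine over $\QQ$. There are a self-dual vertex operator superalgebra $V_L\supset V_S$, a faithful action of $G$ on it that fixes $V_S$, and an integer $m>0$ such that the supertrace of each $g$ on $V_{L,\tw}$ is $m\phi_g$.
\end{theorem}
\begin{proof}
Take $R=\CC$. Choose a representation $G\to\mathrm{SU}(k)$ that contains the trivial one and in which nonconjugate elements have different characteristic polynomials. For example, take the $i$th irreducible representation with multiplicity $|G|N^i$, where $N$ is large. Replace $P$ by $P\oplus A_{k-1}^t$, where $t$ is a large multiple of $|G|$. This does not affect~\eqref{eq:moonshine}. It ensures that $G$ acts faithfully on the weight one space of $V_L$ whenever $L\supset P$.

Let $e(y_1),\dots,e(y_k)$ be the eigenvalues of $g$ in this representation, and consider the divisor
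\[
\fd_{g,\gamma}=\sum_i\,[(c\tau+d)y_i]
\]
on $E_\tau$. Its support generates the same group as $(c\tau+d)/n_g$. So $\fd_{g,\gamma}=\fd_{g',\gamma'}$ implies that $\gamma=\delta\gamma'$ with $\delta\in\Gamma_0(n_g)$, and that $g'$ is conjugate to $g^{d'}$ in the notation of~\eqref{eq:ev-relation}. Thus it suffices to solve~\eqref{eq:interpolate} for one pair $(g,\gamma)$ per divisor. Let $r$ be the number of divisors. We can assume that $t\ge r$.

For sufficiently divisible $M$, the chosen evaluations give a map $J_{S\oplus P}(M)\to J_S(M)^r$ of finite free $\cO(M)$-modules, and the $\phi_g|\gamma$ lie in $J_S(M)$. The map is surjective if it is so at every $\tau$. For this we need that the $r$ evaluations are linearly independent on $\Th_P(\tau)$.

For each $u\in\CC$, the function $\prod_i\vartheta(\fz_i-u)$ lies in $\Th_{A_{k-1}}(\tau)$. As a function of $u$, it has the divisor $\sum[\fz_i]$. Hence the $r$ evaluations on $\Th_{A_{k-1}}(\tau)$ are pairwise linearly independent, and their $t$th tensor powers are linearly independent. It remains to see that no evaluation vanishes on another component of $P$. For type $A$, this follows in the same way. For type $D$, use $\prod_i\vartheta[\epsilon](\fz_i)$, where $\epsilon$ is a point of order $2$ outside the cyclic group generated by $(c\tau+d)/n_g$. Proposition~\ref{prop:criterion} completes the proof.
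\end{proof}

\section{The twisted elliptic genera of Mathieu moonshine}\label{sec:mathieu}

From now on, $R=\Lambda$ and $G=M_{24}$. We take the following facts from~\cite{CD12,GHV10,EH11}. Let $\chi(g)$ be the number of fixed points of $g$ on $24$ letters, and let $h_g$ be the length of its shortest cycle. Then $h_g\mid12$. With $N_g=n_gh_g$, the cycle shape of $g$ is invariant under $k\mapsto N_g/k$. The form
\[
\cZ_g=\frac{\chi(g)}{12}\,\phi_{0,1}+\widetilde T_g\,\phi_{-2,1}
\]
depends only on the cycle shape. Here $\phi_{0,1}$ and $\phi_{-2,1}$ are the standard weak Jacobi forms, and $\widetilde T_g$ is a modular form of weight $2$. We regard $\cZ_g$ as a form of index $A_1$. It satisfies
\begin{equation}\label{eq:multiplier}
\cZ_g|\gamma=e(cd/N_g)\,\cZ_g\qquad(\gamma\in\Gamma_0(n_g)).
\end{equation}
Its Fourier coefficients are rational valued virtual characters~\cite{Ga16}.

No $n_g$ is divisible by $9$. Table~\ref{tab:classes} lists all classes whose order has a prime factor $p\ge5$. In it, $\cE_N=\frac N{24}(NE_2(N\tau)-E_2(\tau))$, and $f_N=q+O(q^2)$ is a cusp form of weight $2$ for $\Gamma_0(N)$ with integral coefficients. For $N=23$ it is $q+3q^2+O(q^3)$.

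\begin{table}[ht]
\begin{tabular}{lllll}
\toprule
$p$ & $g$ & cycle shape & $g^p$ & $\widetilde T_g$\\
\midrule
$5$ & 5A & $1^45^4$ & 1A & $2\cE_5$\\
 & 10A & $2^210^2$ & 2B & $2\eta(\tau)^3\eta(2\tau)\eta(5\tau)/\eta(10\tau)$\\
 & 15AB & $1\cdot3\cdot5\cdot15$ & 3A & $(\cE_{15}-\cE_3-\cE_5-15f_{15})/4$\\[3pt]
$7$ & 7AB & $1^37^3$ & 1A & $\cE_7$\\
 & 14AB & $1\cdot2\cdot7\cdot14$ & 2A & $(\cE_{14}-\cE_2-\cE_7-14f_{14})/3$\\
 & 21AB & $3\cdot21$ & 3B & $\frac73\,\eta(\tau)^3\eta(7\tau)^3/(\eta(3\tau)\eta(21\tau))-\frac13\,\eta(\tau)^6/\eta(3\tau)^2$\\[3pt]
$11$ & 11A & $1^211^2$ & 1A & $2(\cE_{11}-11f_{11})/5$\\[3pt]
$23$ & 23AB & $1\cdot23$ & 1A & $(\cE_{23}-23f_{23})/11$\\
\bottomrule
\end{tabular}
\vspace{0.5em}
\caption{The classes of $M_{24}$ whose order is divisible by a prime $p\ge5$.}\label{tab:classes}
\end{table}

\begin{lemma}\label{la:cusps}
For all $g$ and all $\gamma\in\SL(\ZZ)$, the coefficients of $\cZ_g|\gamma$ lie in $\Lambda$.
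\end{lemma}
\begin{proof}
We must show that $\widetilde T_g$ is $p$-integral at all cusps for $p\ge5$. This holds at $\infty$. By (Q2), it remains to check the cusp $0$ for the pairs $(p,g)$ in Table~\ref{tab:classes}. The substitution $\tau\mapsto-1/\tau$ in weight $2$ takes $\cE_N$ to $(E_2(\tau/N)-NE_2(\tau))/24$. It takes $Nf_N$ to $-f_N(\tau/N)$, since the Fricke involution acts as $-1$ on cusp forms at these levels. The three eta quotients become eta quotients with the constant factors $\pm2$, $\pm1/\sqrt3\cdot\sqrt{1}$, and $\pm1$. All of these expressions are $p$-integral.
\end{proof}

The group $M_{24}$ is perfect and has trivial Schur multiplier. So its permutation representation lifts to $\mathrm{Spin}(24)$. Elements of the same cycle shape are conjugate there. Indeed, they are conjugate in $\mathrm{SO}(24)$, since they have the eigenvalue $1$. An element of odd order has only one lift of odd order. An element of even order has both eigenvalues $\pm1$, so its two lifts are conjugate. For $t\ge1$ we use the diagonal map
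\[
M_{24}\to\mathrm{Spin}(24)^{11}\times\mathrm{SU}(24)^{6t}=\cG_{P_t},\qquad P_t=D_{12}^{11}\oplus A_{23}^{6t}.
\]
By the above, $\ev_{g,\gamma}$ depends on $g$ only through its cycle shape, and all characters of $\cG_{P_t}$ take rational integer values on $M_{24}$.

\begin{lemma}\label{la:anomaly}
With respect to this map, $(\cZ_g)$ is a moonshine over $\ZZ[1/6]$.
\end{lemma}
\begin{proof}
Let $x\in n_g^{-1}D_{12}$ represent the image of $g$ in $\mathrm{Spin}(24)$, and let $y_i$ be the fractional part of $x_i$. The eigenvalues of $g$ are the $e(\pm y_i)$. Summing over the cycles of $g$, whose lengths we call $k$, we find
\[
\sum_{i=1}^{12}y_i(1-y_i)=\frac12\sum_k\sum_{j=0}^{k-1}\frac jk\Big(1-\frac jk\Big)=\frac1{12}\sum_k\Big(k-\frac1k\Big)=2-\frac2{N_g}.
\]
Modulo $n_g^{-1}\ZZ$, we have $\frac12\sum x_i\equiv0$ and $\frac12x_i(x_i-1)\equiv\frac12y_i(y_i-1)$. Hence $x^2/2\equiv1/N_g$. The image of $g$ in $\mathrm{SU}(24)$ is represented by $(x,-x)$, so $x_g^2=(11+12t)x^2$. As $N_g\mid12n_g$, the multipliers in~\eqref{eq:moonshine} and~\eqref{eq:multiplier} agree.
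\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

To control $m$, we solve~\eqref{eq:interpolate} over $\Lambda$. For $u\in(\frac19\ZZ)^2$ and $\epsilon\in\{(0,\frac12),(\frac12,0)\}$, consider the forms
\[
\Pi_u=\prod_{i=1}^{24}\vartheta[u](\fz_i)\quad\text{of index $A_{23}$},\qquad
\Omega_\epsilon=\prod_{i=1}^{12}\vartheta[\epsilon](\fz_i)\quad\text{of index $D_{12}$}.
\]
Let $S_6\supset A_1^6$ be the lattice obtained by adjoining half the sum of the six simple roots. We identify $A_1$ with the first summand. Fix a multiple $M$ of $144$, with no prime factors other than $2$ and $3$, such that $\eta^4$, all $\Pi_u$ and $\Omega_\epsilon$, and the theta functions of $A_1$ and $S_6$ have level $M$.

\begin{lemma}\label{la:N4}
The basis $\theta_0,\theta_1$ of theta functions of $A_1$ extends to forms $\widetilde\theta_0,\widetilde\theta_1\in J_{S_6}(M)$.
\end{lemma}
\begin{proof}
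The theta functions of $S_6$ are $\prod\theta_{w_i}(z_i)-\prod\theta_{1-w_i}(z_i)$, where $w\in\{0,1\}^6$ has odd weight. Put $A=\theta_0(\tau,0)$ and $B=\theta_1(\tau,0)$. Two of them restrict to $A^4B\,\theta_0-AB^4\,\theta_1$ and $A^2B^3\,\theta_0-A^3B^2\,\theta_1$. The determinant of this system is $A^3B^3(B^4-A^4)$. By Jacobi's identities, it is $-8$ times a product of integral powers of $\eta(\tau)$, $\eta(2\tau)$, and $\eta(4\tau)$. So it is a unit of $\cO(M)$.
\end{proof}

Let $\cA=\prod_g\cO(M;n_g)$, where $g$ runs through the $21$ cycle shapes. Let $\cA_0$ be the subring of families $(f_{g,\gamma})$ that satisfy
\begin{equation}\label{eq:congruence}
f_{g,\gamma}\equiv f_{g^p,\gamma}\bmod p\qquad\text{for all $(p,g)$ in Table~\ref{tab:classes} and all $\gamma\in\Gamma_0(p)$}.
\end{equation}
Put $u_0=(0,\frac19)$. By~\eqref{eq:ev}, $\ev_{g,\gamma}(\Pi_{u_0})$ is, up to a root of unity, a product of Siegel functions at points whose orders are divisible by $9$. By~\eqref{eq:ev-relation} and (Q1), the family
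\[
r_u=\big(\ev_{g,\gamma}(\Pi_u)\,/\,\ev_{g,\gamma}(\Pi_{u_0})\big)_{g,\gamma}
\]
therefore lies in $\cA$.

\begin{proposition}\label{prop:generate}
The $\cO(M)$-algebra $\cC$ generated by the $r_u$ contains $\cA_0$.
\end{proposition}
\begin{proof}
Let $E$ be the universal elliptic curve. On the factor of $\cA$ that belongs to $g$, with universal subgroup $C$, consider the divisor $\fd=\sum_kC[k]$, where $k$ runs through the cycle lengths of $g$. Over $\CC$, it is the divisor $\fd_{g,\gamma}$ attached to the permutation representation.

Put $\xi(y)=\wp(y+\frac19)/\eta^4$, and let $N$ be the exponent of $M_{24}$. Since $9\nmid N$, the subscheme $\frac19+E[N]$ is disjoint from its negative. Therefore $\xi$ is a closed immersion of $E[N]$ into the affine line. Put
\[
f(X)=\prod_{y\in\fd}(X-\xi(y))\in\cA[X].
\]
For $u\notin\ZZ^2$, by~\eqref{eq:wp}, the value of $f$ at $\wp(u_1\tau+u_2)/\eta^4$ is $r_{u_0+u}\,r_{u_0-u}$ times a unit of $\cO(M)$. These are $40$ arguments whose differences are units, and $f$ has degree $24$. Hence $f\in\cC[X]$.

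We may check the claimed inclusion after tensoring with the strict henselization $O$ of $\cO(M)$ at an arbitrary maximal ideal. Its residue field is $\overline{\mathbb F}_p$ for some $p\ge5$. Then $\cC$ is finite over $O$, so it is a product of henselian local rings. The ring $\cA$ splits into factors indexed by pairs $(g,C')$, where $C'$ is the prime-to-$p$ part of $C$. The factor is $O$ if $p\nmid n_g$. Otherwise it is the ring $O_p$ that classifies subgroups of order $p$.

At a maximal ideal of $\cA$, the reduction of $f$ determines the reduction of $\fd$, and hence its image under multiplication by $p$. The support of this image generates $C'$. Its multiplicity at a point of order $k$ is the number of cycles of $g^p$ whose length is divisible by $k$. So the reduction of $f$ determines $C'$ and the cycle shape of $g^p$. It follows that $\cC$ contains the idempotents of $\cA$ that separate these invariants.

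By Table~\ref{tab:classes}, each of the resulting factors of $\cA$ is $O$ or $O\times O_p$. In the first case there is nothing to prove. In the second case, the two components belong to $g^p$ and $g$. Let $b$ be the number of cycles of $g$ whose length is divisible by $p$, and let $a$ be the number of its other cycles. The table shows that $0<b<p$. Let $h\in O_p[X]$ be the monic equation of $\xi(C[p])$, and put $X_0=X-\xi(0)$.

By Hensel's lemma, the factor of $f$ that belongs to the part of $\fd$ supported on $E[p]$ has coefficients in $\cC$. This factor is $X_0^a\cdot(X_0^p,h)^b$. Since $b$ is invertible, the coefficients of a monic polynomial are polynomials in those of its $b$th power. Hence
\[
(X_0^p,h)\in\cC[X]\qquad\text{and}\qquad(0,h-X_0^p)\in\cC[X].
\]
A subgroup is determined by its equation. So $h$ defines a finite monomorphism from $\mathrm{Spec}\,O_p$ to affine space, and its coefficients generate $O_p$. Thus $\cC$ maps onto $O_p$, and it contains $0\times I$, where $I$ is the ideal generated by the coefficients of $h-X_0^p$.

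The ideal $I$ defines the locus where $C[p]$ is the divisor $p\cdot[0]$. On this locus $p=0$ by~\cite[Lemma~5.3.3]{KM85}, and $p\cdot[0]$ is then the kernel of Frobenius. By (Q3) and~\eqref{eq:congruence}, the image of $\cA_0$ in $O\times O_p$ lies in $O\cdot(1,1)+0\times I$. This is contained in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
The algebra $\cC$ is a finite $\cO(M)$-module, and $r_{u_0}=1$. So for some $t\ge1$, it is spanned by the monomials of degree $6t$ in the $r_u$. Put
\[
B_\epsilon=\Omega_\epsilon^{\otimes11}\otimes\Pi_{u_0}^{\otimes6t}\in J_{P_t}(M).
\]
Given $(g,\gamma)$, let $C$ be the group generated by $(c\tau+d)/n_g$. It contains at most one of the points $1/2$ and $\tau/2$. Let $\epsilon(g,\gamma)=(0,\frac12)$ if $1/2\notin C$, and let $\epsilon(g,\gamma)=(\frac12,0)$ otherwise. For this $\epsilon$, the function $\ev_{g,\gamma}(B_\epsilon)$ is, up to a root of unity, a product of Siegel functions at points whose orders are divisible by $2$ or $9$. So it has no zeros, and it is invertible over $\Lambda$ at all cusps. Define functions $\psi^{\epsilon,v}_{g,\gamma}$ on $\HS$ by
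\[
\psi^{\epsilon,0}_{g,\gamma}\,\theta_0+\psi^{\epsilon,1}_{g,\gamma}\,\theta_1=
\begin{cases}(\cZ_g|\gamma)\,/\,\ev_{g,\gamma}(B_\epsilon),&\text{if $\epsilon=\epsilon(g,\gamma)$;}\\0,&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{la:anomaly} and~\eqref{eq:ev-relation}, they depend only on the coset $\Gamma_0(n_g)\gamma$. By Lemma~\ref{la:cusps} and (Q1), they form elements $\psi^{\epsilon,v}$ of $\cA$.

We check~\eqref{eq:congruence}. Note that $\epsilon(g,\gamma)=\epsilon(g^p,\gamma)$. Call this value $\epsilon$, and put $B'=B_\epsilon|\gamma^{-1}$. A rational valued virtual character takes congruent values modulo $p$ at $g$ and $g^p$. This applies to the coefficients of $\cZ_g$ and to the characters of $\cG_{P_t}$. Hence
\[
\cZ_g/B'_g-\cZ_{g^p}/B'_{g^p}\equiv0\bmod p.
\]
The left hand side has level $\Gamma(M)\cap\Gamma_0(p)$. Applying (Q2) to its theta coefficients, we see that the congruence is preserved by the slash action of $\gamma\in\Gamma_0(p)$. By~\eqref{eq:ev}, this is~\eqref{eq:congruence}.

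Thus $\psi^{\epsilon,v}\in\cA_0$. By Proposition~\ref{prop:generate}, there are $c^{\epsilon,v}_{\mathbf u}\in\cO(M)$, indexed by finitely many tuples $\mathbf u=(u^{(1)},\dots,u^{(6t)})$, such that
\[
\psi^{\epsilon,v}=\sum_{\mathbf u}c^{\epsilon,v}_{\mathbf u}\,r_{u^{(1)}}\cdots r_{u^{(6t)}}.
\]
With the forms of Lemma~\ref{la:N4}, put
\[
F=\sum_{\epsilon,v,\mathbf u}c^{\epsilon,v}_{\mathbf u}\ \widetilde\theta_v\otimes\Omega_\epsilon^{\otimes11}\otimes\Pi_{u^{(1)}}\otimes\dots\otimes\Pi_{u^{(6t)}}\ \in\ J_{S_6\oplus P_t}(M).
\]
By construction, $\ev_{g,\gamma}(F)|_{A_1}=\cZ_g|\gamma$ for all $g$ and $\gamma$. The order of $\SL(\ZZ/M)$ is invertible in $\Lambda$. So Proposition~\ref{prop:criterion} gives an odd unimodular lattice $L\supset S_6\oplus P_t$ and an integer $m=2^a3^b$ such that the supertrace of $g$ on $V_{L,\tw}$ is $m\cZ_g$.

Let $V=V_L$. The group $M_{24}$ acts faithfully on its weight one space, and it fixes $V_{S_6}$ pointwise. By~\cite[Sections~2.3 and~3]{GTVW14}, the algebra $V_{S_6}$ contains a small $N=4$ algebra of central charge $6$ whose $\mathfrak{su}(2)$ currents are those of the first copy of $A_1$. The current $J$ corresponds to the simple root of this copy. This proves (i) and (ii).
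\end{proof}

\section{Conclusion}\label{sec:conclusion}

All twisted elliptic genera of Mathieu moonshine, including those that belong to no symmetry of a $K3$ sigma model, occur with a common multiplicity in one self-dual vertex operator superalgebra. Modularity has usually been regarded as evidence for such an algebra. Theorem~\ref{thm:general} shows that, up to multiplicity, it is sufficient. Integrality at the cusps and the congruences modulo $5$, $7$, $11$, and $23$ then remove all primes $p\ge5$ from the multiplicity.

We do not know whether $m=1$ is possible in Theorem~\ref{maintheorem}. In Theorem~\ref{thm:lattice-intro} the factor cannot be omitted. For $S=0$, the map $v\mapsto-v$ has no fixed point on the shadow of an odd lattice, so $Z_L$ has even coefficients and $F=1$ forces $m$ to be even.

Finally, our algebra has a Lie group of automorphisms, and it does not single out $M_{24}$ as the moonshine module singles out the Monster. It remains open whether there is a realization of small central charge that does.

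\begin{thebibliography}{GTVW14}
\bibitem[Bo92]{Bo92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992).
\bibitem[BS23]{BS23} H. Boylan and N.-P. Skoruppa, \emph{Jacobi forms of lattice index I. Basic theory}, arXiv:2309.04738.
\bibitem[CD12]{CD12} M. Cheng and J. Duncan, \emph{The largest Mathieu group and (mock) automorphic forms}, arXiv:1201.4140.
\bibitem[Che10]{Che10} M. Cheng, \emph{$K3$ surfaces, $N=4$ dyons, and the Mathieu group $M_{24}$}, Commun. Number Theory Phys. 4 (2010).
\bibitem[CN79]{CN79} J. Conway and S. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. 11 (1979).
\bibitem[DL93]{DL93} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Birkh\"auser, 1993.
\bibitem[DM16]{DM16} J. Duncan and S. Mack-Crane, \emph{Derived equivalences of $K3$ surfaces and twined elliptic genera}, Res. Math. Sci. 3 (2016).
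\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem[EH11]{EH11} T. Eguchi and K. Hikami, \emph{Note on twisted elliptic genus of $K3$ surface}, Phys. Lett. B 694 (2011).
\bibitem[EOT11]{EOT11} T. Eguchi, H. Ooguri, and Y. Tachikawa, \emph{Notes on the $K3$ surface and the Mathieu group $M_{24}$}, Exp. Math. 20 (2011).
\bibitem[FLM88]{FLM88} I. Frenkel, J. Lepowsky, and A. Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.
\bibitem[Ga16]{Ga16} T. Gannon, \emph{Much ado about Mathieu}, Adv. Math. 301 (2016).
\bibitem[GHV10]{GHV10} M. Gaberdiel, S. Hohenegger, and R. Volpato, \emph{Mathieu moonshine in the elliptic genus of $K3$}, arXiv:1008.3778.
\bibitem[GHV12]{GHV12} M. Gaberdiel, S. Hohenegger, and R. Volpato, \emph{Symmetries of $K3$ sigma models}, Commun. Number Theory Phys. 6 (2012).
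\bibitem[GJ22]{GJ22} D. Gaiotto and T. Johnson-Freyd, \emph{Holomorphic SCFTs with small index}, arXiv:1811.00589.
\bibitem[GPRV13]{GPRV13} M. Gaberdiel, D. Persson, H. Ronellenfitsch, and R. Volpato, \emph{Generalised Mathieu moonshine}, arXiv:1211.7074.
\bibitem[GPV13]{GPV13} M. Gaberdiel, D. Persson, and R. Volpato, \emph{Generalised moonshine and holomorphic orbifolds}, arXiv:1302.5425.
\bibitem[GTVW14]{GTVW14} M. Gaberdiel, A. Taormina, R. Volpato, and K. Wendland, \emph{A $K3$ sigma model with $\ZZ_2^8:M_{20}$ symmetry}, arXiv:1309.4127.
\bibitem[JT20]{JT20} T. Johnson-Freyd and D. Treumann, \emph{$\mathrm H^4(\mathrm{Co}_0;\ZZ)=\ZZ/24$}, arXiv:1707.07587.
\bibitem[KL81]{KL81} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.
\bibitem[KM85]{KM85} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.
\bibitem[Kn57]{Kn57} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).
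\bibitem[Pe26]{Pe26} D. Pei, \emph{Construction of holomorphic SCFTs with minimal index}, arXiv:2610.33165.
\bibitem[PV14]{PV14} D. Persson and R. Volpato, \emph{Second quantized Mathieu moonshine}, arXiv:1312.0622.
\bibitem[Ra13]{Ra13} M. Raum, \emph{$M_{24}$-twisted product expansions are Siegel modular forms}, Commun. Number Theory Phys. 7 (2013).
\bibitem[Va86]{Va86} C. Vafa, \emph{Modular invariance and discrete torsion on orbifolds}, Nuclear Phys. B 273 (1986).
\bibitem[WW22]{WW22} H. Wang and B. Williams, \emph{Mathieu moonshine and Borcherds products}, arXiv:2208.00574.
\end{thebibliography}

\end{document}
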